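\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\env}{env}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Avoiding Rational Distances in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that every $X \subseteq \R^n$ can be partitioned into countably many sets, each of which has the same Lebesgue outer measure as $X$ and contains no two points at a rational distance. This answers a question of Komj\'ath in all dimensions.
\end{abstract}

\section{Introduction}

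Does every $X \subseteq \R^n$ have a subset of the same outer measure in which no two points are a rational distance apart? The question is due to Komj\'ath \cite{kom1}. He also proved \cite{kom2} that for each countable set $D$ of positive reals, $\R^n$ is a countable union of sets that omit all distances in $D$ (see \cite[\S1.3]{sch2} for this formulation). So a non-null $X$ has a non-null subset omitting rational distances, and the difficulty is to keep all of the outer measure.

Kumar \cite{kum1} gave a positive answer for $n=1$, building on work of Gitik and Shelah \cite{GS2,GS3}. Kumar and Shelah \cite{KS} later showed that any graph on a set of reals whose components are countable has an independent set of full outer measure. Kumar \cite{kum2} proved the corresponding statement about category for graphs of finite coloring number. In the plane, Michalski \cite{mic} obtained a positive answer when $X$ is measurable, and for arbitrary $X$ under the hypothesis $\mathrm{non}(\mathcal N)=\mathrm{cof}(\mathcal N)$. We know of no earlier solution in ZFC for any $n \geq 2$. We solve the problem for all $n$, in a form that also strengthens Komj\'ath's coloring theorem.

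\begin{thm}\label{intro}
Let $n \geq 1$, let $X \subseteq \R^n$, and let $D$ be a countable set of positive reals. Then $X$ is a disjoint union of sets $Y_i$, $i<\omega$, such that for every $i$,
\begin{itemize}
\item no two points of $Y_i$ have their distance in $D$,
\item $Y_i \cap E$ and $X \cap E$ have the same outer measure for every measurable $E$, and
\item $Y_i \cap O$ is non-meager whenever $O$ is open and $X \cap O$ is non-meager.
\end{itemize}
\end{thm}

The main tool is Theorem \ref{split}. It implies that if a set of reals is partitioned into null sets, then the pieces can be grouped into infinitely many classes, each having a union of full outer measure. For countable pieces this follows from \cite{KS}. Ra\l owski and \.Zeberski \cite{RZ} obtained such a grouping when there is no quasi-measurable cardinal below the continuum. For partitions of $[0,1]$, Fremlin and Todor\v{c}evi\'c \cite{FT} found in ZFC a union of inner measure below $\varepsilon$ and outer measure above $1-\varepsilon$.

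As in \cite{GS2,kum1,KS}, we show that a counterexample would produce a $\sigma$-ideal with an impossibly simple quotient. The quotient is no longer a specific forcing such as Cohen $\times$ Random, and Section 2 rules out a whole class of algebras. Section 3 passes from Theorem \ref{split} to distances by means of a transcendence basis, a familiar device in Euclidean coloring problems (see \cite{sch1}).

\section{An extension of a theorem of Gitik and Shelah}

\begin{defn}
A \emph{space} is a finite measure space $(\Omega,\mu)$ whose measure algebra is separable in the metric $\mu(a \triangle b)$. Atoms are allowed. A set $W \subseteq \Omega$ is \emph{null} if $\mu^*(W)=0$, and \emph{full} if $\mu^*(W)=\mu(\Omega)$.
\end{defn}

We write $\env(W)$ for the class of a measurable envelope of $W$ in the measure algebra. The map $\env$ takes countable unions to suprema, and $\mu(\env(W))=\mu^*(W)$.

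Any subset $W$ of a space is a space under the subspace measure, whose outer measure is the restriction of $\mu^*$. So it makes sense to say that $V$ is full in $W$. This relation is transitive and is preserved by countable unions. The \emph{sum} of countably many spaces is their disjoint union, with the measures multiplied by positive constants so that the total is finite. The sum is a space, and a subset of it is full (null) exactly when its trace on every summand is full (null). We write $\cc$ for the cardinality of the continuum.

\begin{thm}\label{split}
Let $\Omega$ be a space, let $|B| \leq \cc$, and let $f:\Omega \to B$ be a function all of whose fibers are null. Then $B$ is a disjoint union of sets $B_i$, $i<\omega$, such that every $f^{-1}[B_i]$ is full.
\end{thm}

No measurability is assumed of $f$, or of any other map in this paper. We deduce Theorem \ref{split} from the following statement about ideals.

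\begin{thm}\label{ideal}
Let $\kappa \leq \cc$ be an uncountable cardinal and let $J$ be a proper $\kappa$-complete ideal on $\kappa$ containing all singletons. Let $(\M,\mu)$ be the measure algebra of a space. Then there is no map $k:\pow(\kappa) \to \M$ such that
\begin{enumerate}
\item[(i)] $k(\bigcap_{l<\omega} A_l)=\bigwedge_{l<\omega} k(A_l)$ for all sequences $\langle A_l : l<\omega\rangle$,
\item[(ii)] $k(A)=k(A')$ whenever $A \triangle A' \in J$, and
\item[(iii)] $k(A)=0$ if and only if $A \in J$.
\end{enumerate}
\end{thm}

The only result on forcing with ideals that we use is the original theorem of Gitik and Shelah \cite{GS1}.

\begin{thm}[Gitik and Shelah]\label{GS}
If $I$ is a proper $\sigma$-ideal on a set $S$, then $\pow(S)/I$ is isomorphic neither to the Cohen algebra nor to the Lebesgue measure algebra.
\end{thm}

Suppose that $|S| \leq \cc$ and that $I$ contains the singletons. Countably many sets separate the points of $S$, so $\pow(S)/I$ is atomless. In this case Theorem \ref{GS} says that $\pow(S)/I$ has no countable order dense subset and is not a separable measure algebra.

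We first derive Theorem \ref{split} from Theorem \ref{ideal}. Fix $B$ with $|B| \leq \cc$. A \emph{test} is a function $g$ from some space into $B$. A set $A \subseteq B$ is \emph{$g$-thin} if $g^{-1}[B \setminus A]$ is full in the domain of $g$.

\begin{lem}\label{local}
Let $I$ be a proper $\sigma$-ideal on $B$ containing all singletons, and let $g$ be a test. Then some $g$-thin set is not in $I$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{local}]
Suppose that every $g$-thin set is in $I$. Let $\kappa$ be the least size of a subfamily of $I$ whose union is not in $I$. Then $\omega_1 \leq \kappa \leq \cc$. Choose pairwise disjoint $S_\xi \in I$, $\xi<\kappa$, whose union is not in $I$. For $A \subseteq \kappa$ put $\widehat A=\bigcup_{\xi \in A} S_\xi$. Then $J=\{A : \widehat A \in I\}$ is a proper $\kappa$-complete ideal on $\kappa$ containing the singletons.

In the measure algebra of the domain of $g$, define
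\[
k_0(A)=1 \setminus \env\big(g^{-1}[B \setminus \widehat A\,]\big).
\]
This map satisfies (i), and $k_0(\emptyset)=0$. If $A \notin J$, then $\widehat A$ is not $g$-thin, so $k_0(A) \neq 0$. Since $J$ is a $\sigma$-ideal, there is $N_0 \in J$ for which the measure of $k_0(\kappa \setminus N_0)$ is least. Put $k(A)=k_0(A \setminus N_0)$. Then $k$ satisfies (i), and $k(\kappa \setminus N)=k(\kappa)$ for all $N \in J$. Hence
\[
k(A \setminus N)=k(A) \wedge k(\kappa \setminus N)=k(A) \qquad (A \subseteq \kappa,\ N \in J).
\]
Conditions (ii) and (iii) follow, contrary to Theorem \ref{ideal}.
\end{proof}

A union of two thin sets need not be thin, so Lemma \ref{local} cannot be combined directly with an exhaustion argument. We get around this by considering all tests at once.

\begin{lem}\label{global}
Let $f:\Omega \to B$ be a test with null fibers and let $\varepsilon>0$. Then there is an $f$-thin $A$ with $\mu^*(f^{-1}[A])>\mu(\Omega)-\varepsilon$.
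\end{lem}

\begin{proof}[Proof of Lemma \ref{global}]
Let $\M$ be the measure algebra of $\Omega$, and write $a(A)=\env(f^{-1}[A])$. For each test $g$, let $Q_g$ be the metric closure of
\[
\{c \in \M : c \leq a(A) \text{ for some $g$-thin } A\}.
\]
Let $Q$ be the intersection of all the sets $Q_g$. Note that $0 \in Q$. Since $\M$ is second countable, $Q=\bigcap_{i<\omega} Q_{g_i}$ for some tests $g_i$. Let $g_*$ be the test on the sum of their domains that agrees with $g_i$ on the $i$th summand. A $g_*$-thin set is $g_i$-thin for every $i$, so $Q_{g_*}=Q$.

We check that $Q$ is closed under finite joins. Let $c,c' \in Q$, let $g$ be a test, and let $\delta>0$. Choose a $g$-thin $A$ with $\mu(c \setminus a(A))<\delta$. The restriction $g'$ of $g$ to $g^{-1}[B \setminus A]$ is also a test, so there is a $g'$-thin $A'$ with $\mu(c' \setminus a(A'))<\delta$. By transitivity of fullness, $A \cup A'$ is $g$-thin. Also $\mu((c \vee c') \setminus a(A \cup A'))<2\delta$. Since $\delta$ and $g$ were arbitrary, $c \vee c' \in Q$.

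Being metrically closed and upward directed, $Q$ has a largest element $c$. Suppose that $c \neq 1$. Then $I=\{A \subseteq B : a(A) \leq c\}$ is a proper $\sigma$-ideal containing the singletons. Lemma \ref{local} gives a $g_*$-thin $A \notin I$. But $a(A) \in Q_{g_*}=Q$, so $a(A) \leq c$, a contradiction. Therefore $1 \in Q \subseteq Q_f$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
We choose pairwise disjoint sets $A_m \subseteq B$ such that $\mu^*(f^{-1}[A_m])>\mu(\Omega)-2^{-m}$ and each $W_m=f^{-1}[B \setminus \bigcup_{j<m}A_j]$ is full. To obtain $A_m$, apply Lemma \ref{global} to $f \upharpoonright W_m$ and remove $\bigcup_{j<m}A_j$ from the resulting set. Now partition $\omega$ into infinite sets $L_i$ and let $B_i=\bigcup_{m \in L_i}A_m$. Add any unused points of $B$ to $B_0$.
\end{proof}

It remains to prove Theorem \ref{ideal}. Recall that $x,y \in \omega^\omega$ are \emph{eventually different} if $x(l)=y(l)$ for only finitely many $l$. In view of Bartoszy\'nski's characterization \cite{bar}, Claims \ref{ed} and \ref{ioe} below say that $\kappa$ is the least size of a non-meager set. The last step of the proof is a combinatorial version of the method of Gitik and Shelah, in which a cardinal invariant is compared with its value in a generic ultrapower. These remarks only motivate the argument, which uses no forcing.

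\medskip

\noindent\emph{Proof of Theorem \ref{ideal}.}
Suppose that $k$ is such a map. It is monotone by (i). Working below $k(\kappa)$ and rescaling, we may assume that $k(\kappa)=1$ and $\mu(1)=1$. Put
\[
e(A)=1 \setminus k(\kappa \setminus A), \qquad \varphi(A)=\mu(e(A)).
\]
The following facts are immediate from (i)--(iii).
\begin{itemize}
\item The map $e$ takes countable unions to suprema and vanishes on $J$. In particular $\varphi$ is continuous along increasing sequences.
\item $k(A) \leq e(A)$, and $k(A) \wedge e(A')=0$ whenever $A \cap A'=\emptyset$.
\item $\varphi(A)=1$ if and only if $\kappa \setminus A \in J$.
\end{itemize}
Applying the last fact to the sets $\bigcup_{l \geq m}A_l$, we get:
\begin{equation}\label{io}
\text{if } \varphi(A_l) \to 1, \text{ then $J$-almost every $\xi<\kappa$ lies in infinitely many } A_l.
\end{equation}

Since $\M$ is separable, there is a countable algebra $\D$ of subsets of $\kappa$ such that $k[\D]$ is metrically dense in the range of $k$. Call a subset of $\kappa$ \emph{closed} if it is an intersection of members of $\D$.

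\begin{claim}\label{closed}
Every $A \subseteq \kappa$ is equal modulo $J$ to the union of an increasing sequence of closed sets.
\end{claim}

\begin{proof}[Proof of Claim \ref{closed}]
Choose $D_l \in \D$ with $\mu(k(D_l) \triangle k(A))<2^{-l}$, and let $C_m=\bigcap_{l \geq m}D_l$. By (i), $k(C_m) \leq k(A)$ and $\mu(k(A) \setminus k(C_m)) \leq 2^{1-m}$. Thus $\bigvee_m k(C_m)=k(A)$. The element $k(C_m \setminus A)$ is both below $k(A)$ and disjoint from it, so it is $0$. The element $k(A \setminus \bigcup_m C_m)$ is below $k(A)$ and disjoint from every $k(C_m)$, so it too is $0$. Now apply (iii).
\end{proof}

Let $\langle v_j : j<\omega \rangle$ list the functions from $\kappa$ to $\omega$ that have finite range and all fibers in $\D$.

\begin{claim}\label{approx}
For every $u:\kappa \to \omega$ and $\varepsilon>0$ there is $j$ such that $\varphi(\{\xi : u(\xi)=v_j(\xi)\})>1-\varepsilon$.
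\end{claim}

\begin{proof}[Proof of Claim \ref{approx}]
By Claim \ref{closed}, there are $N \in J$ and closed sets $C_{i,m}$, increasing in $m$, such that $\bigcup_m C_{i,m} \setminus N=u^{-1}[\{i\}] \setminus N$ for all $i$. The sets $L_m=\bigcup_{i \leq m}C_{i,m} \setminus N$ increase to $\kappa \setminus N$. Fix $m$ with $\varphi(L_m)>1-\varepsilon$.

For $i \leq m$, write $C_{i,m}=\bigcap_t D_{i,t}$, where the sets $D_{i,t} \in \D$ decrease with $t$. Let $w_t(\xi)$ be the least $i \leq m$ with $\xi \in D_{i,t}$, or $0$ if there is none. Each $w_t$ is one of the $v_j$. A point $\xi \in L_m$ belongs to $C_{i,m}$ for exactly one $i \leq m$, namely $i=u(\xi)$. So $w_t(\xi)=u(\xi)$ for all large $t$. The increasing sets $\{\xi : (\forall t' \geq t)\ w_{t'}(\xi)=u(\xi)\}$ therefore cover $L_m$, and one of them has $\varphi$-value greater than $1-\varepsilon$.
\end{proof}

\begin{claim}\label{ed}
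For every $\mathcal H \subseteq \omega^\omega$ of size less than $\kappa$, some $x \in \omega^\omega$ is eventually different from every member of $\mathcal H$.
\end{claim}

\begin{proof}[Proof of Claim \ref{ed}]
Define $p:\kappa \to \M$ by $p(\xi)=\bigwedge\{e(D) : \xi \in D \in \D\}$. Let $\mathcal U$ be a countable base for the metric topology of $\M$. Let $N \in J$ be the union of those sets $p^{-1}[U]$, $U \in \mathcal U$, that belong to $J$. By Theorem \ref{GS}, the remaining sets $p^{-1}[U]$ are not order dense in $\pow(\kappa)/J$. So some $C \notin J$ contains none of them modulo $J$. By Claim \ref{closed} we may take $C$ to be closed.

If $\eta \notin C$, then some $D \in \D$ contains $\eta$ and is disjoint from $C$, so $p(\eta) \wedge k(C)=0$. If $\xi \notin N$ and $p(\xi) \in U \in \mathcal U$, then $p^{-1}[U] \notin J$, so $p(\eta) \in U$ for some $\eta \notin C$. Since $\{a \in \M : a \wedge k(C)=0\}$ is metrically closed, it follows that
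\[
p(\xi) \wedge k(C)=0 \qquad \text{for all } \xi \notin N.
\]

Enumerate $\D$ as $\langle D_i : i<\omega \rangle$. The infimum defining $p(\xi)$ is over a countable downward directed family. So for each $\xi \notin N$ we can choose $x_\xi \in \omega^\omega$ such that, for all $l$,
\[
\xi \in D_{x_\xi(l)} \quad \text{and} \quad \mu\big(e(D_{x_\xi(l)}) \wedge k(C)\big)<2^{-l}.
\]
Fix $h \in \omega^\omega$ and let $T_l=\{\xi \notin N : x_\xi(l)=h(l)\}$. Either $T_l$ is empty, or it is contained in $D_{x_\xi(l)}$ for any of its members $\xi$. In both cases $\mu(e(T_l) \wedge k(C))<2^{-l}$. Let $T^h$ be the set of points of $C$ that lie in infinitely many $T_l$. For every $m$,
\[
k(T^h) \leq k(C) \wedge e(T^h) \leq \bigvee_{l \geq m}\big(k(C) \wedge e(T_l)\big).
\]
Hence $k(T^h)=0$, and so $T^h \in J$. By $\kappa$-completeness, there is $\xi \in C \setminus N$ lying outside $T^h$ for all $h \in \mathcal H$. Take $x=x_\xi$.
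\end{proof}

\begin{claim}\label{ioe}
There are $y_\xi \in \omega^\omega$, $\xi<\kappa$, such that every $h \in \omega^\omega$ agrees with some $y_\xi$ infinitely often.
\end{claim}

\begin{proof}[Proof of Claim \ref{ioe}]
Let $\mathcal E$ be the set of all elements $\bigwedge_t e(A_t)$, where $\langle A_t : t<\omega \rangle$ is a decreasing sequence of subsets of $\kappa$ with empty intersection. Taking termwise unions of such sequences shows that $\mathcal E$ is closed under finite joins. We first show that $\bigvee \mathcal E=1$.

Suppose that $c=1 \setminus \bigvee \mathcal E$ is nonzero, and let $\theta(A)=\mu(c \wedge e(A))$. Then $\theta(A_t) \to 0$ whenever $A_t$ decreases to $\emptyset$. Given a partition $\pi=\{P_1,\dots,P_r\}$ of $\kappa$ into nonempty sets, define a measure $\nu_\pi$ on $\pow(\kappa)$ by placing the mass
\[
\mu\Big(\big(c \wedge e(P_i)\big) \setminus \bigvee_{j<i}e(P_j)\Big)
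\]
at one point of $P_i$, for each $i$. Then $\nu_\pi(\kappa)=\mu(c)$, and $\nu_\pi(A) \leq \theta(A)$ whenever $A$ is a union of cells of $\pi$. Direct the finite partitions by refinement, and let $\nu$ be a cluster point of the net $(\nu_\pi)$ in the compact space $[0,1]^{\pow(\kappa)}$. Then $\nu$ is finitely additive, $\nu(\kappa)=\mu(c)>0$, and $\nu \leq \theta$. The last inequality shows that $\nu$ is countably additive and vanishes on $J$. By Claim \ref{closed}, every subset of $\kappa$ differs by a $\nu$-null set from a member of the $\sigma$-algebra generated by $\D$. So the quotient of $\pow(\kappa)$ by the $\nu$-null sets is a separable measure algebra. This contradicts Theorem \ref{GS}.

Thus $\mathcal E$ has elements of measure arbitrarily close to $1$. Fix $l$, and take sets $A_t$ decreasing to $\emptyset$ with $\varphi(A_t)>1-2^{-l}$ for all $t$. Since $A_t \setminus A_{t'}$ increases to $A_t$ as $t' \to \infty$, there are $t_0<t_1<\cdots$ with $\varphi(A_{t_i} \setminus A_{t_{i+1}})>1-2^{-l}$ for all $i$. Enlarging one of these differences, we obtain a partition $\langle P_{l,i} : i<\omega \rangle$ of $\kappa$ with $\varphi(P_{l,i})>1-2^{-l}$ for all $i$.

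Let $y_\xi(l)$ be the $i$ such that $\xi \in P_{l,i}$. Given $h \in \omega^\omega$, apply (\ref{io}) to the sets $P_{l,h(l)}$.
\end{proof}

We now reach a contradiction. For each $\eta<\kappa$, use Claim \ref{ed} to choose $z_\eta \in \omega^\omega$ eventually different from each of the functions
\[
l \mapsto v_{y_\xi(l)}(\eta) \qquad (\xi<\eta).
\]
For each $l$, apply Claim \ref{approx} to the function $\eta \mapsto z_\eta(l)$. This gives $h(l)<\omega$ such that the set
\[
A_l=\{\eta<\kappa : z_\eta(l)=v_{h(l)}(\eta)\}
\]
satisfies $\varphi(A_l)>1-2^{-l}$. By Claim \ref{ioe}, there is $\xi<\kappa$ for which $L=\{l : y_\xi(l)=h(l)\}$ is infinite. Apply (\ref{io}) to $\langle A_l : l \in L \rangle$. Since $\{\eta : \eta \leq \xi\} \in J$, some $\eta>\xi$ lies in $A_l$ for infinitely many $l \in L$. For all these $l$ we have $z_\eta(l)=v_{y_\xi(l)}(\eta)$, contrary to the choice of $z_\eta$. This proves Theorem \ref{ideal}. \qed

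\section{The main result}

We regard a set $X \subseteq \R^n$ as a space by replacing Lebesgue measure with an equivalent finite measure. Then $Y \subseteq X$ is full in $X$ exactly when it satisfies the second condition of Theorem \ref{intro}. We call $Y$ \emph{everywhere non-meager in $X$} if it satisfies the third. A graph is \emph{countably chromatic} if its vertex set is a countable union of independent sets. For a field $K \subseteq \R$ and $y \in \R^n$, we write $K(y)$ for the field generated by $K$ and the coordinates of $y$. A point of $\R^n$ is \emph{generic over $K$} if its $n$ coordinates are algebraically independent over $K$.

\begin{thm}\label{main}
Let $n \geq 1$ and let $G$ be a countably chromatic graph on a set $X \subseteq \R^n$. Suppose that there is a countable field $K_0 \subseteq \R$ such that, for every $y \in X$, no neighbor of $y$ is generic over $K_0(y)$. Then $X$ is a disjoint union of independent sets $Y_i$, $i<\omega$, each of which is full and everywhere non-meager in $X$.
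\end{thm}

To deduce Theorem \ref{intro}, join two points of $X$ when their distance is in $D$. This graph is countably chromatic by Komj\'ath's theorem \cite{kom2}. Let $K_0=\mathbb Q(D)$. A point at distance $d \in D$ from $y$ is a zero of the nonzero polynomial $\sum_i (T_i-y_i)^2-d^2$, whose coefficients lie in $K_0(y)$. So Theorem \ref{main} applies.

The proof of Theorem \ref{main} uses three lemmas. Fix a set $B$ with $|B| \leq \cc$. A \emph{set mapping} on a space $\Omega$ is a function $F$ from $\Omega$ to the finite subsets of $B$. It is \emph{bounded} if $\sup_w |F(w)|<\infty$. It is \emph{diffuse} if $\{w : b \in F(w)\}$ is null for every $b \in B$. For $W \subseteq \Omega$ we put $F\langle W \rangle=\bigcup_{w \in W}F(w)$.

\begin{lem}\label{root}
For every set mapping $F$ on a space $\Omega$ there are a full $W \subseteq \Omega$ and a countable $R \subseteq B$ such that $w \mapsto F(w) \setminus R$ is diffuse on $W$.
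\end{lem}

\begin{proof}[Proof of Lemma \ref{root}]
Call $V \subseteq \Omega$ tame if $\{w \in V : b \in F(w)\}$ is null for all but countably many $b$. Every non-null set $E$ has a non-null tame subset. Indeed, shrink $E$ to a non-null set on which $|F(w)|$ is constant, and take a finite $r \subseteq B$ of largest size such that $V=\{w \in E : r \subseteq F(w)\}$ is non-null. Then $\{w \in V : b \in F(w)\}$ is null for all $b \notin r$.

Countable unions of tame sets are tame, so there is a tame $W$ of largest outer measure. If $W$ were not full, we could add to it a non-null tame set lying outside an envelope of $W$, and this would increase its outer measure.
\end{proof}

\begin{lem}\label{sep}
Let $F$ and $H$ be bounded diffuse set mappings on spaces $\Omega$ and $\Omega'$ respectively. Then there are full sets $W \subseteq \Omega$ and $W' \subseteq \Omega'$ with $F\langle W \rangle \cap H\langle W' \rangle=\emptyset$.
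\end{lem}

\begin{proof}[Proof of Lemma \ref{sep}]
Points at which the value is empty can be set aside and put back at the end. So, allowing repetitions, we may write $F(w)=\{f_1(w),\dots,f_p(w)\}$ and $H(w)=\{h_1(w),\dots,h_q(w)\}$. All the functions $f_i$ and $h_j$ have null fibers.

Start with $W=\Omega$ and $W'=\Omega'$, and treat the finitely many pairs $(i,j)$ in turn. Apply Theorem \ref{split} to the function on the sum of $W$ and $W'$ that equals $f_i$ on the first summand and $h_j$ on the second. Replace $W$ by $W \cap f_i^{-1}[B_0]$, and $W'$ by $W' \cap h_j^{-1}[B_1]$. Both sets remain full, and from this step on $f_i[W] \cap h_j[W']=\emptyset$.
\end{proof}

The recursion in the next proof follows the pattern of \cite{kum1}: one piece is fixed at each stage, while all later pieces are kept full. Only one of the two set mappings has to be bounded.

\begin{lem}\label{indep}
Let $G$ be a countably chromatic graph on a space $\Omega$. Let $s$ and $H$ be diffuse set mappings on $\Omega$, with $H$ bounded. Suppose that $H(w) \cap s(w') \neq \emptyset$ for every ordered pair $(w,w')$ of adjacent vertices. Then $G$ has a full independent set.
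\end{lem}

\begin{proof}[Proof of Lemma \ref{indep}]
Write $\Omega$ as a disjoint union of independent sets $\Omega_j$, $j<\omega$, on each of which $s$ is bounded. Put $V^0_j=\Omega_j$. At stage $m$ we have, for each $j \geq m$, a set $V^m_j$ full in $\Omega_j$. Apply Lemma \ref{sep} to $s$ on $V^m_m$ and to $H$ on the sum of the spaces $V^m_j$, $j>m$. We obtain full subsets $U_m \subseteq V^m_m$ and $V^{m+1}_j \subseteq V^m_j$, for $j>m$, such that
\[
s\langle U_m \rangle \cap H\langle V^{m+1}_j \rangle=\emptyset \qquad (j>m).
\]
Each $U_m$ is full in $\Omega_m$, so $U=\bigcup_m U_m$ is full in $\Omega$. If $m<j$, then $U_j \subseteq V^{m+1}_j$, so there is no edge between $U_m$ and $U_j$. Each $U_m$ is independent, and therefore so is $U$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
We begin by encoding both largeness conditions in one space. Let $O$ be an open ball with rational center and radius such that $X \cap O$ is non-meager. Make $X \cap O$ into a space by giving measure $0$ to its meager subsets and measure $1$ to their complements in $X \cap O$. The full subsets of this space are exactly its non-meager subsets. Let $\Omega$ be the sum of all these spaces together with the space $X$, and let $f:\Omega \to X$ be the inclusion map on each summand. If $U$ is full in $\Omega$, then $f[U]$ is full and everywhere non-meager in $X$. If $Z \subseteq \R^n$ is both null and meager, then $f^{-1}[Z]$ is null in $\Omega$.

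Let $B$ be a transcendence basis of $\R$ over $K_0$. For each $x \in X$, choose a finite $F(x) \subseteq B$ such that the coordinates of $x$ are algebraic over $K_0(F(x))$. Apply Lemma \ref{root} to $F \circ f$ to get a full $W \subseteq \Omega$ and a countable $R \subseteq B$. Put
\[
K=K_0(R), \qquad B'=B \setminus R, \qquad s(x)=F(x) \setminus R.
\]
Then $B'$ is algebraically independent over $K$, the coordinates of each $x \in X$ are algebraic over $K(s(x))$, and $s \circ f$ is diffuse on $W$. Since $K$ is countable, the points that are not generic over $K$ are covered by the zero sets of countably many nonzero polynomials. They form a set that is null and meager. After removing a null set from $W$, we may therefore assume that every point of $f[W]$ is generic over $K$.

The sets $s(x)$ may be arbitrarily large. The next claim picks out $n$ elements of $s(x)$ that account for all the edges at $x$.

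\begin{claim}\label{exchange}
For each $x \in f[W]$ there is $H(x) \subseteq s(x)$ with $|H(x)|=n$ such that $H(x) \cap s(y) \neq \emptyset$ for every neighbor $y \in X$ of $x$.
\end{claim}

\begin{proof}[Proof of Claim \ref{exchange}]
The set $s(x)$ is a transcendence basis of $K(s(x),x)$ over $K$, and $x$ is generic over $K$. By the exchange property, there is an $n$-element set $H(x) \subseteq s(x)$ such that $x_1,\dots,x_n$ together with $s(x) \setminus H(x)$ form another transcendence basis of this field. The set $B' \setminus s(x)$ is algebraically independent over $K(s(x))$, hence over its algebraic extension $K(s(x),x)$. So $x_1,\dots,x_n$ together with $B' \setminus H(x)$ are algebraically independent over $K$. It follows that $x$ is generic over $K(B' \setminus H(x))$, and thus over the algebraic closure $K'$ of that field in $\R$. If $y \in X$ and $s(y) \cap H(x)=\emptyset$, then $K_0(y) \subseteq K'$. So $x$ is generic over $K_0(y)$ and is not a neighbor of $y$.
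\end{proof}

Join $w,w' \in W$ when $f(w)$ and $f(w')$ are adjacent in $G$. This graph is countably chromatic, and the set mappings $s \circ f$ and $H \circ f$ satisfy the hypotheses of Lemma \ref{indep} on $W$. So there is a full $U \subseteq W$ such that $f[U]$ is independent in $G$. This already answers Komj\'ath's question.

To obtain a partition, put $T_0=U$. Given a full set $T_i \subseteq U$, apply Lemma \ref{sep} to two copies of $(H \circ f) \upharpoonright T_i$. This gives full sets $U_i,T_{i+1} \subseteq T_i$ with
\[
(H \circ f)\langle U_i \rangle \cap (H \circ f)\langle T_{i+1} \rangle=\emptyset.
\]
Each $Z_i=f[U_i]$ is independent, full in $X$ and everywhere non-meager in $X$. The sets $\bigcup_{x \in Z_i}H(x)$, $i<\omega$, are pairwise disjoint. As $H(x)$ is never empty, the $Z_i$ are pairwise disjoint too. Moreover, by Claim \ref{exchange}, each $y \in X$ has neighbors in at most $|s(y)|$ of the sets $Z_i$.

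Write $X$ as a disjoint union of independent sets $X_m$, $m<\omega$, and partition $\omega$ into infinite sets $L_m$. For $y \in X_m \setminus \bigcup_i Z_i$, let $i(y)$ be the least $i \in L_m$ such that $y$ has no neighbor in $Z_i$. Put
\[
Y_i=Z_i \cup \Big\{y \in X \setminus \bigcup_j Z_j : i(y)=i\Big\}.
\]
These sets are pairwise disjoint and cover $X$. The points added to $Z_i$ have no neighbors in $Z_i$ and all lie in a single $X_m$, so $Y_i$ is independent. Since $Y_i \supseteq Z_i$, it is full and everywhere non-meager in $X$. \qed

\medskip

Lemma \ref{indep} also applies to graphs with no algebraic structure. It gives the measure counterpart of the theorem of \cite{kum2}, as well as another proof of the theorem of \cite{KS}. Recall that a graph has \emph{finite coloring number} if its vertices can be well-ordered so that the number of earlier neighbors of a vertex has a uniform finite bound.

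\begin{cor}\label{col}
Let $G$ be a graph on $X \subseteq \R^n$. If $G$ has finite coloring number, or if all its components are countable, then $G$ has an independent set that is full in $X$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{col}]
In both cases $G$ is countably chromatic. In the first case, let $B=X$ and let $F(x)$ consist of $x$ and its earlier neighbors. Take $W$ and $R$ from Lemma \ref{root}. On the full set $W \setminus R$, put $s(x)=H(x)=F(x) \setminus R$. If $x,y \in W \setminus R$ are adjacent, then the earlier of the two lies in $H(x) \cap s(y)$, so Lemma \ref{indep} applies. In the second case, let $B$ be the set of components, and apply Lemma \ref{indep} with $s(x)=H(x)=\{C_x\}$, where $C_x$ is the component of $x$.
\end{proof}

Komj\'ath has also asked whether the conclusion of Corollary \ref{col} holds for every graph of countable coloring number on a set of reals (see \cite{kum2}). We do not settle that question, since in that setting neither of the two set mappings need be bounded.

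\end{document}
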